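\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}
\title[A spatial analogue of Ramanujan's asymptotic formula]{A spatial analogue of Ramanujan's asymptotic formula and the growth of the Gr\"otzsch ring constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanujan's asymptotic formula for the zero-balanced hypergeometric function governs the modulus of the plane Gr\"otzsch ring. In this paper we establish its analogue in $\mathbb{R}^n$, by making the dimension a real variable and comparing solutions of an equation of Liouville type. We prove that the Gr\"otzsch ring constant satisfies $\lambda_n\sim\sqrt{2\pi/n}\,e^{n-1}$, determine the capacity of every Gr\"otzsch ring up to a factor $e^{2/(n-1)}$, and find the exact order of the remainder. We also prove that the distortion function $\varphi_{K,n}$ decreases with $n$, so that the plane quasiconformal Schwarz lemma holds unchanged in every dimension.
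\end{abstract}

\maketitle

\section{Introduction}

For $a,b>0$, the zero-balanced hypergeometric function is
\begin{equation*}
F(a,b;a+b;x)=\sum_{k=0}^{\infty}\frac{(a)_k(b)_k}{(a+b)_k}\frac{x^k}{k!},\quad |x|<1,
\end{equation*}
where $(a)_k=\Gamma(a+k)/\Gamma(a)$. Its behaviour as $x\to1^-$ is given by Ramanujan's asymptotic formula (cf. \cite{Berndt2})
\begin{equation}
B(a,b)F(a,b;a+b;x)=R(a,b)-\ln(1-x)+O\left((1-x)\ln(1-x)\right). \label{Raf}
\end{equation}
Here $B$ is the beta function, $R(a,b)=2\psi(1)-\psi(a)-\psi(b)$ and $\psi=\Gamma'/\Gamma$. Recently, Wang, Yang and Zhao \cite{WYZ} solved a problem of Anderson, Vamanamurthy and Vuorinen \cite[Appendix G]{AVV97} by showing that, for $a+b\le1$, the relative error in \eqref{Raf} divided by $1-x$ is absolutely monotonic on $(0,1)$. Related results can be found in \cite{DKZ,ZY}.

The interest of geometric function theory in \eqref{Raf} comes from the case $a=b=1/2$. For $r\in(0,1)$, let $r'=\sqrt{1-r^2}$ and $\mathcal{K}(r)=(\pi/2)F(1/2,1/2;1;r^2)$. The unit disk slit along $[0,r]$ has modulus $\mu(r)=\pi\mathcal{K}(r')/(2\mathcal{K}(r))$, and \eqref{Raf}, carried one term further, gives
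\begin{equation}
\mu(r)=\ln\frac{4}{r}-\frac{r^2}{4}+O(r^4)\ \text{ as }r\to0^+,\quad\text{where } 4=e^{R(1/2,1/2)/2}. \label{mu}
\end{equation}
Inequalities for $\mathcal{K}$ thus turn into bounds for $\varphi_K(r)=\mu^{-1}(\mu(r)/K)$, the function in the plane quasiconformal Schwarz lemma.

The distortion theory in \cite{AVV97} is developed in all dimensions. For $n\ge2$, let $\gamma_n(1/r)$ be the conformal capacity of the Gr\"otzsch ring $\mathbb{B}^n\setminus[0,re_1]$, and let $\omega_{n-1}$ be the area of the unit sphere in $\mathbb{R}^n$. The modulus, the Gr\"otzsch ring constant and the distortion function are defined by
\begin{gather*}
M_n(r)=\left[\frac{\omega_{n-1}}{\gamma_n(1/r)}\right]^{1/(n-1)},\qquad \ln\lambda_n=\lim_{r\to0^+}\left[M_n(r)+\ln r\right],\\
\varphi_{K,n}(r)=M_n^{-1}\left(K^{1/(1-n)}M_n(r)\right).
\end{gather*}
Thus $M_2=\mu$, $\lambda_2=4$ and $\varphi_{K,2}=\varphi_K$, and $2\ln\lambda_n$ is the spatial counterpart of $R(1/2,1/2)$. The constant $\lambda_n$ goes back to Gehring's work \cite{Gehring} of 1961. For $n\ge3$ no formula is known for $M_n$ or for $\lambda_n$ (cf. \cite{GSV,Martin}), and one is led to the following problem.

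\medskip
\textbf{Problem.} \emph{What replaces \eqref{mu} in $\mathbb{R}^n$? More precisely, how large is $\lambda_n$, what is the order of the remainder, and do the plane estimates for $\varphi_K$ remain true for $\varphi_{K,n}$?}
\medskip

We recall the closest earlier results. The limit in the first one was found by Anderson \cite{A76} in 1976.

\medskip
\noindent\textbf{Theorem A.} \emph{We have $4\le\lambda_n<2e^{n-1}$, and $\lambda_n^{1/n}\to e$ as $n\to\infty$.}
\medskip

Finer estimates were given by Anderson and Vamanamurthy \cite{AV82} and by Anderson and Frame \cite{AF88}; see also \cite[Chapter 12]{AVV97}. As far as we know, they leave $\ln\lambda_n$ between $n-\frac12\ln n+O(1)$ and $n+O(1)$. For the ring itself, the following bounds are known (cf. \cite{A74,Lindqvist,AVV93} and \cite[Chapter 11]{AVV97}).

\medskip
\noindent\textbf{Theorem B.} \emph{With an explicit constant $a_n$, we have for $r\in(0,1)$}
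\begin{equation*}
\ln\frac{1+r'}{r}\le M_n(r)\le\ln\frac{\lambda_n(1+r')}{2r},\qquad a_n\artanh r\le\gamma_n(1/r)\le a_n\mu(r').
\end{equation*}

In 1986, Anderson, Vamanamurthy and Vuorinen \cite{AVV86} used the cancellation of $a_n$ to obtain distortion theorems free of the dimension. This gives the second of the next two bounds (cf. \cite{AVV97}).

\medskip
\noindent\textbf{Theorem C.} \emph{For $K\ge1$ and $\alpha=K^{1/(1-n)}$, we have $\varphi_{K,n}(r)\le\lambda_n^{1-\alpha}r^{\alpha}$ and $\varphi_{K,n}(r)\le\tanh(K\mu(r'))$.}

\begin{remark}
These results do not determine the order of growth of $\lambda_n$. The upper and lower bounds for $\gamma_n(1/r)$ in Theorem B differ by an unbounded factor when $r=n^{-1/2}$, and neither bound in Theorem C implies that $\varphi_{K,n}\le\varphi_K$ on $(0,1)$.
\end{remark}

The aim of this paper is to answer the three questions of the Problem. The series methods used for \eqref{Raf} are not available in space, and we differentiate with respect to the dimension instead. Throughout, $p\ge2$ is a real number, and
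\begin{equation*}
m=p-1,\qquad q=\frac{p}{p-1},\qquad \ell=\artanh r,\qquad \ell^*=\artanh r'=\ln\frac{1+r'}{r}=\ln\coth\frac{\ell}{2}.
\end{equation*}
For $s>1$ and $x>0$, let
\begin{gather*}
B_s=B\left(\frac12,\frac{s-1}{2}\right)=\int_0^\pi\sin^{s-2}\theta\,d\theta=\int_{-\infty}^{\infty}\cosh^{1-s}\sigma\,d\sigma,\\
L_p(x)=\begin{cases}(p-1)x^{1/(p-1)}&\text{if }x\le1,\\ p-1+\ln x&\text{if }x\ge1.\end{cases}
\end{gather*}
The argument consists of three steps.

\textbf{Step 1}: Making the dimension a real variable. Let $\mathbb{H}$ be the hyperbolic plane of curvature $-1$, and let $E_0,E_1$ be disjoint nondegenerate closed arcs of the circle at infinity $\partial\mathbb{H}$. Call $w$ \emph{admissible} if it is continuous on $\overline{\mathbb{H}}=\mathbb{H}\cup\partial\mathbb{H}$, locally Lipschitz in $\mathbb{H}$, and equal to $0$ on $E_0$ and to $1$ on $E_1$. For $s>1$, the $s$-capacity of the pair is the infimum of the energy $\int_{\mathbb{H}}|\nabla w|^s\,dA$ over admissible $w$, the gradient and the area being hyperbolic.

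In the upper half-plane model, every pair is congruent to $([0,r^2],[1,\infty])$ for exactly one $r\in(0,1)$. We say that it has parameter $\ell=\artanh r$, and denote its $s$-capacity by $\mathcal{C}_s(\ell)$. The reflection $z\mapsto1-\bar z$ shows that the complementary pair of arcs has parameter $\ell^*$. We shall see that
\begin{equation}
\mathcal{C}_p(\ell)=B_p\left[2M_p(r)\right]^{1-p} \label{CM}
\end{equation}
when $p$ is an integer. For the other $p\ge2$, we take \eqref{CM} as the definition of $M_p(r)$.

\textbf{Step 2}: Passing to a rectangle. On $\Omega=(0,U)\times(0,V)$, the metric
\begin{equation}
g=e^{2\Phi}du^2+e^{2m\Phi}dv^2 \label{g}
\end{equation}
has curvature $-1$ if and only if
\begin{equation}
m\left(e^{(m-1)\Phi}\Phi_u\right)_u+\left(e^{(1-m)\Phi}\Phi_v\right)_v=e^{p\Phi}. \label{Lio}
\end{equation}
For $p=2$ this is Liouville's equation. There is exactly one solution $\Phi_{U,V}$ tending to $+\infty$ at $\partial\Omega$. For $U=2M_p(r)$ and $V=B_p$, we prove that $u/U$ is the extremal function for $\mathcal{C}_p(\ell)$, and we express $\partial M_p(r)/\partial p$ through the mean value
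\begin{equation*}
\mathcal{A}(U,V)=\frac{1}{UV}\iint_\Omega\Phi_{U,V}\,du\,dv.
\end{equation*}

\textbf{Step 3}: Applying a comparison principle for \eqref{Lio}. This is done in three ways.

\textbf{Substep 3.1}: comparing $\Phi_{U,V}$ with two explicit solutions.

\textbf{Substep 3.2}: comparing $\Phi_{U,V}$ with barriers on a long rectangle.

\textbf{Substep 3.3}: comparing the solutions on two different rectangles.

\medskip
The three substeps lead to our three main results.

\begin{theorem}\label{T1}
For $n\ge2$ and $r\in(0,1)$, define $\kappa_n(r)$ by
\begin{equation}
M_n(r)=L_n\left(\frac{\kappa_n(r)B_n}{\artanh r}\right). \label{kappa}
\end{equation}
Then $\kappa_n(r)$ is strictly increasing in $n$ and lies in $(e^{-2/(n-1)},1)$. The same is true of $\kappa_n(0^+)=\lambda_ne^{1-n}/B_n$. Consequently,
\begin{equation}
\lambda_n=\sqrt{\frac{2\pi}{n}}\;e^{n-1}\left(1+O\left(\frac1n\right)\right)\quad\text{as }n\to\infty, \label{lam}
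\end{equation}
and for all $n\ge2$ and $r\in(0,1)$,
\begin{equation}
1<\frac{\gamma_n(1/r)}{\omega_{n-1}\left[L_n(B_n/\artanh r)\right]^{1-n}}<e^{2/(n-1)}. \label{cap}
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge2$ and $\beta_n=\sqrt{2n/(n-1)}$. There are $c_1,c_2>0$, depending only on $n$, such that
\begin{equation}
c_1r^{2\beta_n}\le\ln\frac{\lambda_n(1+r')}{2r}-M_n(r)\le c_2r^{2\beta_n} \label{rem}
\end{equation}
for $r\in(0,1)$. In particular,
\begin{equation*}
M_n(r)=\ln\frac{\lambda_n}{r}-\frac{r^2}{4}+O\left(r^{2\beta_n}\right)\quad\text{as }r\to0^+,
\end{equation*}
and the exponent $2\beta_n$ is best possible.
\end{theorem}

\begin{theorem}\label{T3}
For $n\ge2$, the functions
\begin{equation*}
r\mapsto\frac{\gamma_{n+1}(1/r)}{\gamma_n(1/r)}\quad\text{and}\quad r\mapsto\frac{M_{n+1}(r)}{M_n(r)}
\end{equation*}
are strictly increasing on $(0,1)$. For $K>1$ and $r\in(0,1)$, the sequence $\{\varphi_{K,n}(r)\}_{n\ge2}$ is strictly decreasing with limit $\tanh(K\artanh r)$, and
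\begin{equation}
\varphi_{K^{1/(n-1)}}(r)<\varphi_{K,n}(r)<\varphi_K(r)\quad\text{for }n\ge3. \label{phi}
\end{equation}
\end{theorem}

\begin{remark}
A $K$-quasiregular map $f:\mathbb{B}^n\to\mathbb{B}^n$ with $f(0)=0$ satisfies $|f(x)|\le\varphi_{K,n}(|x|)$ by \cite[Theorem 16.2]{HKV}. Hence \eqref{phi} and H\"ubner's inequality (cf. \cite[Chapter 10]{AVV97}) give
\begin{equation*}
|f(x)|\le\varphi_K(|x|)\le4^{1-1/K}|x|^{1/K}
\end{equation*}
in every dimension. In the same way, every upper bound for $\varphi_K$ obtained from hypergeometric functions is an upper bound for all $\varphi_{K,n}$.
\end{remark}

\medskip
\section{Proofs of Theorems \ref{T1}--\ref{T3}}

We follow the steps described above. The properties of equation \eqref{Lio} and of the beta function which we need are proved in Section 3, which does not depend on this section. The letters $c,C$ denote positive constants depending only on $p$, and $X\asymp Y$ means that $cY\le X\le CY$.

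\subsection{Step 1: the capacity $\mathcal{C}_s$}

\begin{proposition}[Step 1]
Formula \eqref{CM} holds for every integer $p=n\ge2$.
\end{proposition}

\begin{proof}
The complement of $[0,r^2e_1]\cup[e_1,\infty]$ is a Teichm\"uller ring of modulus $2M_n(r)$. Its capacity is the infimum of $\int|\nabla w|^n\,dx$ over continuous ACL functions equal to $0$ and $1$ on the two slits, and smooth functions give the same infimum (cf. \cite{Gehring,AVV97}). By convexity, averaging $w$ over the orthogonal maps which fix the $x_1$-axis does not increase the integral. If $w=w(x_1,y)$, where $y$ is the distance to this axis, then
\begin{equation*}
\int_{\mathbb{R}^n}|\nabla w|^n\,dx=\omega_{n-2}\iint_{y>0}\left(w_{x_1}^2+w_y^2\right)^{n/2}y^{n-2}\,dx_1\,dy,
\end{equation*}
and the last integral is the hyperbolic $n$-energy of $w$. Conversely, an admissible function of finite energy defines a continuous ACL function in $\mathbb{R}^n$. Thus $\omega_{n-1}[2M_n(r)]^{1-n}=\omega_{n-2}\mathcal{C}_n(\ell)$. Since $\omega_{n-1}=\omega_{n-2}B_n$, the assertion follows.
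\end{proof}

The map $z\mapsto t+i\theta=\ln[(r+z)/(r-z)]-\ell$ leads to the \emph{strip model} $\mathbb{R}\times(0,\pi)$ of $\mathbb{H}$, in which the two arcs are $[-\ell,\ell]\times\{0\}$ and $[-\ell,\ell]\times\{\pi\}$. With $\rho=\ln\tan(\theta/2)$, the metric is
\begin{equation*}
\frac{dt^2+d\theta^2}{\sin^2\theta}=\cosh^2\rho\,dt^2+d\rho^2.
\end{equation*}
The $s$-energy of $w$ equals $\int_{\mathbb{R}}e_s(w,t)\,dt$, where
\begin{equation*}
e_s(w,t)=\int_0^\pi\left(w_t^2+w_\theta^2\right)^{s/2}\sin^{s-2}\theta\,d\theta=\int_{-\infty}^\infty|\nabla w|^s\cosh\rho\,d\rho.
\end{equation*}
Writing $s'=s/(s-1)$, we have by H\"older's inequality
\begin{equation}
\left(\int_0^\pi|w_\theta|\,d\theta\right)^s\le B_{s'}^{s-1}e_s(w,t). \label{Hol}
\end{equation}

\begin{lemma}\label{L-C}
For $s>1$, let $k_s=2B_{s'}^{1-s}$ and $\varepsilon_s=B_sB_{s'+1}/(2B_{s'})$. Then the function $\ell\mapsto\mathcal{C}_s(\ell)/k_s-\ell$ is nondecreasing and concave on $(0,\infty)$, with values in $[0,\varepsilon_s]$.
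\end{lemma}

\begin{proof}
We begin with the upper bound. For $|t|\le\ell$, put
\begin{equation*}
w=W(\rho)=B_{s'}^{-1}\int_{-\infty}^{\rho}\cosh^{1-s'}x\,dx.
\end{equation*}
This part has energy $k_s\ell$. Extend $w$ to the half-planes $\pm t>\ell$ by making it constant on the geodesic rays orthogonal to the geodesics $t=\pm\ell$. The resulting function is admissible. If $\rho$ is the coordinate of the foot of such a ray and $h$ is arc length on it, the metric is $dh^2+\cosh^2h\,d\rho^2$. So the two half-planes together carry the energy
\begin{equation*}
2\int_0^\infty\cosh^{1-s}h\,dh\int_{-\infty}^\infty W'(\rho)^s\,d\rho=B_sB_{s'+1}B_{s'}^{-s}=k_s\varepsilon_s.
\end{equation*}

Now let $w$ be any admissible function and $0<h<\ell$. After truncating and averaging, we may assume that $0\le w\le1$, that $w$ is even in $t$, and that $w(t,\pi-\theta)=1-w(t,\theta)$. By \eqref{Hol}, the slab $|t|<h$ carries energy at least $k_sh$. Deleting this slab and gluing the remaining parts shows that
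\begin{equation*}
\mathcal{C}_s(\ell)\ge\mathcal{C}_s(\ell-h)+k_sh.
\end{equation*}
This proves the monotonicity and, as $h\to\ell$, the lower bound.

Concavity follows from the usual argument for the strong subadditivity of capacity. On $\theta\le\pi/2$ take the minimum and the maximum of $w(t+h,\theta)$ and $w(t-h,\theta)$, and extend both by the symmetry in $\theta$. They are admissible for $\ell+h$ and $\ell-h$ respectively, and their energies add up to twice that of $w$. Hence $\mathcal{C}_s(\ell+h)+\mathcal{C}_s(\ell-h)\le2\mathcal{C}_s(\ell)$. A monotone function with this property is concave.
\end{proof}

\subsection{Step 2: the rectangle and the derivative in the dimension}

In the next proposition, $v$ plays the role of the stream function of the $p$-harmonic function $u$ (cf. \cite{AL} for the Euclidean plane). Dualities between $p$- and $q$-capacities are classical; see for example \cite{Ziemer}.

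\begin{proposition}[Step 2]\label{P-uni}
Let $U=2M_p(r)$, $V=B_p$ and $\Phi=\Phi_{U,V}$. Then $(\Omega,g)$ is isometric to $\mathbb{H}$. Under this identification, $u/U$ is admissible and minimizes the $p$-energy for a pair of arcs with parameter $\ell$, while $v/V$ is admissible and minimizes the $q$-energy for the complementary pair. Moreover,
\begin{equation}
\mathcal{C}_q(\ell^*)=k_qM_p(r),\qquad \mathcal{C}_p(\ell)=\mathcal{C}_q(\ell^*)^{1-p}. \label{dual}
\end{equation}
\end{proposition}

\begin{proof}
By the lower bound in \eqref{bounds} below, $g$ is complete. Since $\Omega$ is simply connected and $g$ has curvature $-1$, there is an isometry $Z=(u,v):\mathbb{H}\to(\Omega,g)$. From \eqref{g} we get
\begin{equation}
|\nabla u|=e^{-\Phi},\qquad|\nabla v|=e^{-m\Phi},\qquad dA=e^{p\Phi}du\,dv. \label{grad}
\end{equation}
Hence the $p$-energy of $u$ and the $q$-energy of $v$ both equal $UV$.

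We first show that $Z$ has a limit at every $\zeta\in\partial\mathbb{H}$. Take a strip model in which $\zeta$ is the end $t=+\infty$. There are $t_j\to\infty$ with $e_p(u,t_j)+e_q(v,t_j)\to0$. By \eqref{Hol}, the Euclidean lengths of the curves $Z(\{t=t_j\})$ tend to $0$. Each of these curves leaves every compact subset of $\Omega$. So they lie in closed disks $D_j$ with centres on $\partial\Omega$ and radii tending to $0$. For large $j$, the set $\Omega\setminus D_j$ is connected and contains $Z(0,\pi/2)$, hence it lies in $Z(\{t<t_j\})$. Therefore $Z(\{t>t_j\})\subset D_j$, and the limit exists. It follows that $Z$ extends continuously to $\overline{\mathbb{H}}$ and maps $\partial\mathbb{H}$ onto $\partial\Omega$.

Let $G_0=\{v=0\}$ and $G_1=\{v=V\}$ in $\overline{\mathbb{H}}$. The set $G_0$ is the intersection of the closures of the nested connected sets $\mathbb{H}\cap\{v<\delta\}$, and $Z$ maps it onto a side of $\Omega$. So it is a nondegenerate closed arc, and the same holds for $G_1$. On the two open arcs which form $\partial\mathbb{H}\setminus(G_0\cup G_1)$, the function $u$ takes exactly the values $0$ and $U$. Thus we may label their closures $E_0,E_1$ so that $u=0$ on $E_0$ and $u=U$ on $E_1$.

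If $w$ is admissible for $(E_0,E_1)$, then $w$ tends to $0$ and $1$ at the two ends of each horizontal segment of $\Omega$. Since $|\nabla w|\ge e^{-\Phi}|w_u|$, H\"older's inequality yields
\begin{equation*}
\int_{\mathbb{H}}|\nabla w|^p\,dA\ge\iint_\Omega|w_u|^p\,du\,dv\ge VU^{1-p},
\end{equation*}
with equality for $w=u/U$. In the same way, vertical segments show that $v/V$ is a minimizer for $(G_0,G_1)$, with $q$-energy $UV^{1-q}$. Now $VU^{1-p}=\mathcal{C}_p(\ell)$ by \eqref{CM}, and $\mathcal{C}_p$ is strictly increasing by Lemma \ref{L-C}. So $(E_0,E_1)$ has parameter $\ell$, and $\mathcal{C}_q(\ell^*)=UV^{1-q}$. This gives \eqref{dual}.
\end{proof}

Combining \eqref{dual} with Lemma \ref{L-C} for $s=q$ extends the first part of Theorem B to real $p$.

\begin{corollary}\label{C-M}
As a function of $\ell^*\in(0,\infty)$, the difference $M_p(r)-\ell^*$ is nonnegative, nondecreasing, concave and bounded.
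\end{corollary}

We denote its limit as $r\to0^+$ by $\ln(\lambda_p/2)$, in agreement with the definition of $\lambda_n$. On the interval $0<v<B_p$ we shall use the variable $\sigma\in\mathbb{R}$ and the mean $\langle\cdot\rangle$ given by
\begin{equation}
v=\int_{-\infty}^{\sigma}\cosh^{-m}x\,dx,\qquad\langle f\rangle=\frac{1}{B_p}\int_0^{B_p}f\,dv=\frac1{B_p}\int_{-\infty}^{\infty}f\cosh^{-m}\sigma\,d\sigma. \label{sigma}
\end{equation}
Note that $d\ln B_p/dp=-\langle\ln\cosh\sigma\rangle$.

\begin{proposition}\label{P-der}
For fixed $r$, the function $p\mapsto M_p(r)$ is differentiable on $[2,\infty)$, and
\begin{align}
\frac{\partial}{\partial p}\ln\mathcal{C}_p(\ell)&=-\mathcal{A}\left(1,\mathcal{C}_p(\ell)\right), \label{dC}\\
m\frac{\partial}{\partial p}\ln M_p(r)&=\mathcal{A}\left(2M_p(r),B_p\right)-\langle\ln\cosh\sigma\rangle. \label{dM}
\end{align}
\end{proposition}

\begin{proof}
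Keep the notation of Proposition \ref{P-uni}, and let
\begin{equation*}
J(x)=\ln\left(\frac1{UV}\iint_\Omega e^{x\Phi}\,du\,dv\right).
\end{equation*}
By \eqref{bounds}, $J$ is finite and smooth near $0$. Also $J(0)=0$ and $J'(0)=\mathcal{A}(U,V)$. Let $s\ge2$ be close to $p$. We use $u/U$ as a test function for $\mathcal{C}_s(\ell)$, and $v/V$ as a test function for $\mathcal{C}_{s'}(\ell^*)=\mathcal{C}_s(\ell)^{1/(1-s)}$. By \eqref{grad}, this gives
\begin{equation*}
-(s-1)J\left(\frac{s-p}{s-1}\right)\le\ln\mathcal{C}_s(\ell)-\ln\left(VU^{1-s}\right)\le J(p-s).
\end{equation*}
At $s=p$ both outer terms vanish and have the derivative $-\mathcal{A}(U,V)$. Hence
\begin{equation*}
\frac{\partial}{\partial p}\ln\mathcal{C}_p(\ell)=-\ln U-\mathcal{A}(U,V).
\end{equation*}
By the scaling \eqref{scale} below, the right-hand side equals $-\mathcal{A}(1,VU^{-m})$, which is \eqref{dC}. Comparison with the logarithmic derivative of \eqref{CM} gives \eqref{dM}.
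\end{proof}

\subsection{Substep 3.1: proof of Theorem \ref{T1}}

\begin{proof}
Define $\kappa_p(r)$ by \eqref{kappa} for all real $p\ge2$, and write $M=M_p(r)$. Then
\begin{equation}
\ln\kappa_p(r)=H(M,m)-\ln B_p+\ln\ell,\qquad H(M,m)=\begin{cases}m\ln(M/m)&\text{if }M\le m,\\ M-m&\text{if }M\ge m.\end{cases} \label{H}
\end{equation}
The function $H$ is continuously differentiable, and $\partial H/\partial M\ge1$.

We first prove that $\kappa_p(r)$ increases with $p$. Let $\Phi=\Phi_{2M,B_p}$ and $\Psi=\Phi-\ln\cosh\sigma$. Since $\Phi$ is symmetric about $u=M$, formula \eqref{dM} can be written as
\begin{equation}
\frac{\partial M}{\partial p}=\frac1m\int_0^M\langle\Psi(u,\cdot)\rangle\,du. \label{dM2}
\end{equation}
By Proposition \ref{P-max}, $\Phi$ majorizes the solutions $\ln(m/u)$ and $\ln\cosh\sigma$ of \eqref{Lio}. That is,
\begin{equation}
\Psi\ge\max\left\{0,\ \ln\frac{m\sech\sigma}{u}\right\}. \label{low}
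\end{equation}

\textbf{Case 1}: $M\ge m$. The integral of the right-hand side of \eqref{low} over $0<u<M$ is $m\sech\sigma$. Hence $\partial M/\partial p\ge\langle\sech\sigma\rangle$, and
\begin{equation}
\frac{\partial}{\partial p}\ln\kappa_p(r)\ge d(p):=\left\langle\sech\sigma-1-\ln\sech\sigma\right\rangle>0. \label{dp}
\end{equation}

\textbf{Case 2}: $M<m$. By \eqref{low} we have $\Psi\ge\ln(m/u)-\ln\cosh\sigma$, with strict inequality for large $|\sigma|$. So \eqref{dM2} gives
\begin{equation*}
\frac mM\frac{\partial M}{\partial p}>\ln\frac mM+1-\langle\ln\cosh\sigma\rangle.
\end{equation*}
In view of \eqref{H}, this says that $\partial\ln\kappa_p(r)/\partial p>0$.

Next we estimate $\kappa_p(r)$. Put $j_p=\frac12\left(B_q/(2m)\right)^m$. By \eqref{CM} and Lemma \ref{L-C},
\begin{equation*}
\left(\frac Mm\right)^m=\frac{j_p}{\varrho}\,\frac{B_p}{\ell},\quad\text{where}\quad1\le\varrho:=\frac{\mathcal{C}_p(\ell)}{k_p\ell}\le1+\frac{\varepsilon_p}{\ell}.
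\end{equation*}
Lemma \ref{L-beta} shows that $j_p<1$, and that $j_p\to1$, $B_p\to0$ and $\varepsilon_p\to0$ as $p\to\infty$. If $\ell\ge B_p$, then $M<m$, and therefore
\begin{equation}
\kappa_p(r)=\frac{j_p}{\varrho}\ge j_pe^{-\varepsilon_p/B_p}. \label{large}
\end{equation}
In particular, $\kappa_p(r)\to1$ as $p\to\infty$ for fixed $r$. By monotonicity, $\kappa_p(r)<1$ for all $p$ and $r$.

If $\ell<B_p$, let $r_1=\tanh B_p$. Corollary \ref{C-M} gives
\begin{equation*}
M-M_p(r_1)\ge\ln\coth(\ell/2)-\ln\coth(B_p/2)>0.
\end{equation*}
Using \eqref{H}, $\partial H/\partial M\ge1$ and $1\le x\coth x\le1+x^2/3$, we obtain
\begin{equation*}
\ln\frac{\kappa_p(r)}{\kappa_p(r_1)}\ge\ln\left(\frac\ell2\coth\frac\ell2\right)-\ln\left(\frac{B_p}{2}\coth\frac{B_p}{2}\right)\ge-\frac{B_p^2}{12}.
\end{equation*}
Together with \eqref{large} and Lemma \ref{L-beta}, this proves that $\kappa_p(r)>e^{-1.9/m}$ for all $r\in(0,1)$.

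Letting $r\to0^+$ in \eqref{H} gives $\kappa_p(0^+)=\lambda_pe^{-m}/B_p\in[e^{-1.9/m},1]$. Since $M\ge\ell^*$, Case 1 applies on any bounded range of $p$ once $r$ is small. The positive continuous function $d(p)$ does not depend on $r$, so $\kappa_p(0^+)$ is strictly increasing, and hence less than $1$.

Finally, \eqref{lam} follows from $B_n=\sqrt{2\pi/n}\,(1+O(1/n))$. As $L_p(x)$ is increasing and $x^{-1/m}L_p(x)$ is nonincreasing, we have $1<[L_p(x)/L_p(\kappa x)]^m\le1/\kappa$ for $0<\kappa<1$. This gives \eqref{cap} and completes the proof.
\end{proof}

\subsection{Substep 3.2: proof of Theorem \ref{T2}}

We now fix $p$ and regard $M=M_p(r)$ as a function $M(\ell^*)$. By Corollary \ref{C-M} it is concave, hence locally Lipschitz. With $\Phi$ and $\Psi$ as in the previous proof, let
\begin{equation*}
\Psi_0(\sigma)=\Psi|_{u=M},\qquad\rho(\sigma)=\int_0^\sigma e^{m\Psi_0(x)}dx,\qquad X=e^{-\Psi_0(\sigma)}\frac{\cosh\rho(\sigma)}{\cosh\sigma}.
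\end{equation*}

\begin{lemma}\label{L-dl}
We have $\langle X^{-m}\rangle=1$, and $M'(\ell^*)=\langle X\rangle$ wherever the derivative exists.
\end{lemma}

\begin{proof}
By \eqref{sigma}, $\langle X^{-m}\rangle=B_p^{-1}\int_{\mathbb{R}}\cosh^{-m}\rho\,d\rho=1$.

Take the strip model in which $G_0=[-\ell^*,\ell^*]\times\{0\}$ and $G_1=[-\ell^*,\ell^*]\times\{\pi\}$. The minimizers in Proposition \ref{P-uni} are unique by strict convexity. Hence $v$ is even in $t$, $u-M$ is odd in $t$, and $v(t,\pi-\theta)=B_p-v(t,\theta)$. So the geodesic $t=0$ is the segment $u=M$, and its point $\theta=\pi/2$ corresponds to $\sigma=0$. Arc length on it is $e^{m\Phi}dv=e^{m\Psi_0}d\sigma$. Thus $\rho(\sigma)$ is the coordinate $\rho$ of the strip model, and by \eqref{grad},
\begin{equation*}
e_q(v,0)=\int_0^{B_p}e^{-p\Phi}\cosh\rho\;e^{m\Phi}\,dv=B_p\langle X\rangle.
\end{equation*}

By \eqref{dual}, the least $q$-energy with the boundary values $0$ and $B_p$ is $2B_pM(\ell^*)$. For small $h>0$, we may insert at $t=0$ a slab of width $2h$ carrying the function $v(0,\theta)$, or delete the slab $|t|<h$. These two operations give
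\begin{align*}
2B_pM(\ell^*+h)&\le2B_pM(\ell^*)+2h\,e_q(v,0),\\
2B_pM(\ell^*-h)&\le2B_pM(\ell^*)-\int_{-h}^he_q(v,t)\,dt.
\end{align*}
By Fatou's lemma, $\liminf_{t\to0}e_q(v,t)\ge e_q(v,0)$. So the right derivative of $M$ is at most $\langle X\rangle$, and the left derivative is at least $\langle X\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $p=n$, $\beta=\beta_n$ and $\epsilon=e^{-\beta M}$, and suppose that $\ell^*$ is large. By Proposition \ref{P-mid}, $\Psi_0\asymp\epsilon\sech^2\sigma$. Hence
\begin{equation*}
|\ln X+\Psi_0|\le|\rho(\sigma)-\sigma|\le C\epsilon\tanh|\sigma|.
\end{equation*}
It follows that $|\ln X|\le C\epsilon$ for all $\sigma$, and that $\ln X\le-c\epsilon$ on an interval $|\sigma|\le\sigma_0$ which depends only on $p$. Since $X-1+(X^{-m}-1)/m\asymp(\ln X)^2$ for $|\ln X|\le1$, Lemma \ref{L-dl} yields
\begin{equation*}
M'(\ell^*)-1=\left\langle X-1+\frac{X^{-m}-1}{m}\right\rangle\asymp\epsilon^2\asymp e^{-2\beta\ell^*}
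\end{equation*}
for almost all large $\ell^*$. Integrating from $\ell^*$ to $\infty$, we find that
\begin{equation*}
\ln\frac{\lambda_n}{2}+\ell^*-M\asymp e^{-2\beta\ell^*}\asymp r^{2\beta}.
\end{equation*}
This is \eqref{rem} for small $r$. By Corollary \ref{C-M} the left-hand side is bounded and nondecreasing in $r$, so \eqref{rem} holds on $(0,1)$. The last assertion of the theorem follows because $2\beta\le4$ and $\ln[(1+r')/2]=-r^2/4-3r^4/32+O(r^6)$.
\end{proof}

\subsection{Substep 3.3: proof of Theorem \ref{T3}}

\begin{proof}
As $r$ increases, $\mathcal{C}_p(\ell)$ strictly increases and $M_p(r)$ strictly decreases. By Proposition \ref{P-mean}, the right-hand sides of \eqref{dC} and \eqref{dM} are therefore strictly increasing in $r$. Hence, if $r_1<r_2$ and $\ell_i=\artanh r_i$, the functions
\begin{equation}
p\mapsto\frac{\mathcal{C}_p(\ell_2)}{\mathcal{C}_p(\ell_1)}\quad\text{and}\quad p\mapsto\frac{M_p(r_2)}{M_p(r_1)} \label{ratios}
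\end{equation}
are strictly increasing on $[2,\infty)$. Since $\gamma_n(1/r)=2^{n-1}\omega_{n-2}\mathcal{C}_n(\ell)$, this proves the first assertion.

The number $x_n=\artanh\varphi_{K,n}(r)>\ell$ is determined by $\mathcal{C}_n(x_n)=K\mathcal{C}_n(\ell)$. By \eqref{ratios}, $\mathcal{C}_{n+1}(x_n)>K\mathcal{C}_{n+1}(\ell)$, and so $x_{n+1}<x_n$. Lemma \ref{L-C} gives
\begin{equation*}
K\ell-\varepsilon_n\le x_n\le K(\ell+\varepsilon_n),
\end{equation*}
whence $x_n\to K\ell$.

It remains to prove the left-hand inequality in \eqref{phi}. Let $n\ge3$ and $r_2=\varphi_{K^{1/(n-1)}}(r)$. By \eqref{ratios},
\begin{equation*}
\frac{M_n(r_2)}{M_n(r)}>\frac{\mu(r_2)}{\mu(r)}=K^{1/(1-n)},
\end{equation*}
that is, $r_2<\varphi_{K,n}(r)$. This completes the proof.
\end{proof}

\medskip
\section{Some properties of the Liouville type equation and of the beta function}

A $C^2$ function $\Phi$ is called a \emph{subsolution} of \eqref{Lio} if the left-hand side is at least $e^{p\Phi}$, and a \emph{supersolution} if it is at most $e^{p\Phi}$. We shall use three elementary facts.

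First, a metric $\xi^2du^2+\eta^2dv^2$ has curvature
\begin{equation}
-\frac{1}{\xi\eta}\left[\left(\frac{\eta_u}{\xi}\right)_u+\left(\frac{\xi_v}{\eta}\right)_v\right]. \label{curv}
\end{equation}
So $\Phi$ is a subsolution (supersolution) exactly when the metric \eqref{g} has curvature at most (at least) $-1$.

Second, both classes are preserved by translations, by reflections in horizontal and vertical lines, and by the scalings
\begin{equation}
\Phi\mapsto\Phi^{\tau}(u,v)=\Phi(\tau u,\tau^mv)+\ln\tau,\quad\tau>0. \label{scale}
\end{equation}

Third, direct substitution shows that
\begin{equation}
\ln\frac mu\ \ (u>0),\qquad-\frac{\ln(mv)}{m}\ \ (v>0),\qquad\ln\cosh\sigma\ \ (0<v<B_p) \label{expl}
\end{equation}
are solutions, where $\sigma$ is defined by \eqref{sigma}.

We start with the comparison principle. For $p=2$, part (ii) is a form of Ahlfors' lemma \cite{Ahlfors}.

\begin{lemma}\label{L-comp}
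Let $\Phi_1$ be a subsolution and $\Phi_2$ a supersolution.

$(i)$ Suppose that both are defined near the closure of a bounded open set $D$, that $\Phi_1>\Phi_2$ in $D$, and that $\Phi_1=\Phi_2$ on $\partial D$. Then $D$ is empty.

$(ii)$ Suppose that both are defined in a rectangle $\Omega$, and that $\Phi_2\to+\infty$ at $\partial\Omega$. Then $\Phi_1\le\Phi_2$ in $\Omega$.
\end{lemma}

\begin{proof}
(i) Let $(u_0,u_1)$ be a component of a horizontal section of $D$. At its end points $\Phi_1=\Phi_2$, and $(\Phi_1-\Phi_2)_u$ is nonnegative at $u_0$ and nonpositive at $u_1$. Hence
\begin{equation*}
\int_{u_0}^{u_1}\left(e^{(m-1)\Phi_1}\Phi_{1,u}-e^{(m-1)\Phi_2}\Phi_{2,u}\right)_u\,du\le0.
\end{equation*}
The second term of \eqref{Lio} is treated in the same way on vertical sections. The integrands are bounded on $D$, so Fubini's theorem gives $\iint_D(e^{p\Phi_1}-e^{p\Phi_2})\,du\,dv\le0$. This forces $D=\emptyset$.

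(ii) Place the origin at the centre of $\Omega$. For $\tau>1$, the function $\Phi_2^\tau$ tends to $+\infty$ at the boundary of a rectangle whose closure lies in $\Omega$. By (i), the set $\{\Phi_1>\Phi_2^\tau\}$ is empty. Now let $\tau\to1$.
\end{proof}

Next we construct barriers of the form
\begin{equation}
\Phi^{[f]}=\tfrac12\ln\left(\cosh^2\sigma+f(u)\right),\quad f>0. \label{bar}
\end{equation}

\begin{lemma}\label{L-bar}
Let $\beta=\sqrt{2p/m}$. There are constants $A,A_1>0$, depending only on $p$, with the following properties.

$(i)$ If $f(u)=A^{-1}(e^{-\beta u}+e^{-2\beta u})$, then $\Phi^{[f]}$ is a subsolution for $u>0$.

$(ii)$ For each $f_0\in(0,1]$ there are a positive number $u_*\le\beta^{-1}\ln(1/f_0)+A_1$ and a function $f$ with $f(0)=f_0$ such that $\Phi^{[f]}$ is a supersolution in $(-u_*,u_*)\times(0,B_p)$ which tends to $+\infty$ at the boundary.
\end{lemma}

\begin{proof}
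If $\Phi=\ln\cosh\sigma+\Psi$, then $g=e^{2\Psi}\cosh^2\sigma\,du^2+e^{2m\Psi}d\sigma^2$. Put $S=\sech^2\sigma$. By \eqref{curv}, the curvature of $g$ is $-1-e^{-2m\Psi}N$, where
\begin{align*}
N={}&mSe^{2(m-1)\Psi}\left[\Psi_{uu}+(m-1)\Psi_u^2\right]\\
&+\Psi_{\sigma\sigma}+(2-m)\Psi_\sigma\tanh\sigma-(m-1)\Psi_\sigma^2+1-e^{2m\Psi}.
\end{align*}
For \eqref{bar} we have $\Psi=\frac12\ln(1+z)$ with $z=fS$. Writing $y=z/(1+z)$, we find
\begin{gather*}
\Psi_u=\frac{yf'}{2f},\qquad\Psi_{uu}=\frac{yf''}{2f}-\frac{y^2f'^2}{2f^2},\\
\Psi_\sigma=-y\tanh\sigma,\qquad\Psi_{\sigma\sigma}=-Sy+2(1-S)y(1-y).
\end{gather*}
Substitution gives
\begin{equation}
N=Sy\left[\frac m2(1+z)^{m-1}Y-\frac{p}{1+z}\right]-P(z), \label{N}
\end{equation}
where
\begin{equation*}
Y=\frac{f''}{f}+\frac{m-3}{2}\,y\,\frac{f'^2}{f^2},\qquad P(z)=(1+z)^m-1-my+py^2.
\end{equation*}
We have $P(z)\ge py^2$, $P(z)=O(z^2)$ as $z\to0$, and $P(z)\sim z^m$ as $z\to\infty$. Therefore
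\begin{equation}
P(z)\asymp y^2(1+z)^m\quad\text{for }z>0. \label{P}
\end{equation}
We also note that $m\beta^2/2=p$ and $y\le z\le f$.

(i) Let $A\ge16$. Then $f\le1$, $|f'/f|\le2\beta$ and $f''/f\ge\beta^2(1+3Af/4)$. Since $m\ge1$, it follows that
\begin{equation*}
Y\ge\beta^2\left(1+\tfrac34Af-4f\right)\ge\beta^2\left(1+\tfrac12Af\right).
\end{equation*}
By \eqref{N}, $N\ge pAzy/2-P(z)$. As $z\le1$, this is nonnegative for large $A$ by \eqref{P}.

(ii) Let $\chi(x)=\beta^2/(1+Ax)+x/A$. Then $h(x)=x\chi(x)$ is increasing on $(0,\infty)$. Let $f$ be the maximal solution of
\begin{equation*}
f''=h(f),\qquad f(0)=f_0,\qquad f'(0)=0.
\end{equation*}
We have $f'^2=2\int_{f_0}^fh\le2f^2\chi(f)$, and so $Y\le(1+my)\chi(f)$. By \eqref{N},
\begin{equation*}
N\le\frac{pSy}{1+z}\left[\frac{(1+z)^m(1+my)}{1+Az}-1\right]+\frac{mp}{2A}y^2(1+z)^m-P(z).
\end{equation*}
For $z\le1$, the first term on the right is nonpositive if $A$ is large. For $z\ge1$, it is at most $p^2A^{-1}y^2(1+z)^m$. Hence \eqref{P} gives $N\le0$ for large $A$, independently of $f_0$. We fix such an $A$.

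The function $f$ is even and tends to $+\infty$ at $\pm u_*$, where
\begin{equation*}
u_*=\int_{f_0}^\infty\left(2\int_{f_0}^xh\right)^{-1/2}dx\le\sqrt{\frac{2}{\chi(f_0)}}+\int_{f_0}^\infty\left(2\int_0^xh\right)^{-1/2}dx.
\end{equation*}
Here we used $\int_{f_0}^xh\ge(x-f_0)h(f_0)$ for $x\le2f_0$, and $\int_{f_0}^xh\ge\int_0^{x-f_0}h$ for $x\ge2f_0$. The quantity $2\int_0^xh$ equals $\beta^2x^2(1+O(x))$ as $x\to0$, and is at least $2x^3/(3A)$. This proves the bound for $u_*$. The boundary behaviour of $\Phi^{[f]}$ is clear from \eqref{bar}.
\end{proof}

The function $\Phi_{U,V}$ can now be obtained by the scheme of Keller \cite{Keller} and Osserman \cite{Osserman}.

\begin{proposition}\label{P-max}
In $\Omega=(0,U)\times(0,V)$, equation \eqref{Lio} has exactly one smooth solution $\Phi=\Phi_{U,V}$ which tends to $+\infty$ at $\partial\Omega$. It majorizes every subsolution in $\Omega$, and it is symmetric about the lines $u=U/2$ and $v=V/2$. With $\delta_1=\min\{u,U-u\}$ and $\delta_2=\min\{v,V-v\}$,
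\begin{equation}
\max\left\{m\delta_1^{-1},(m\delta_2)^{-1/m}\right\}\le e^\Phi\le C\max\left\{\delta_1^{-1},\delta_2^{-1/m}\right\}. \label{bounds}
\end{equation}
\end{proposition}

\begin{proof}
The solution $\Phi_*=\ln[m/(1+u)]$ is smooth on $\overline\Omega$. For an integer $j>\ln m$, choose a smooth, bounded, strictly increasing function $T$ on $\mathbb{R}$ which is the identity on $[\min\Phi_*,j]$. Given $w\in L^2(\Omega)$, the uniformly elliptic linear problem
\begin{equation*}
m\left(e^{(m-1)T(w)}\Phi_u\right)_u+\left(e^{(1-m)T(w)}\Phi_v\right)_v=e^{pT(w)},\qquad\Phi-j\in H_0^1(\Omega),
\end{equation*}
has a unique weak solution. The map $w\mapsto\Phi$ is continuous on $L^2(\Omega)$, and its range is bounded in $H^1(\Omega)$. By Schauder's theorem it has a fixed point $\Phi_j$.

The De Giorgi--Nash and Schauder estimates and the maximum principle \cite[Chapters 6 and 8]{GT} show that $\Phi_j\in C(\overline\Omega)\cap C^\infty(\Omega)$ and $\Phi_j\le j$. The proof of Lemma \ref{L-comp}(i) applies without change to the equation modified by $T$, of which both $\Phi_*$ and $\Phi_j$ are solutions. It gives $\Phi_j\ge\Phi_*$. Thus $T(\Phi_j)=\Phi_j$, and $\Phi_j$ solves \eqref{Lio}.

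By Lemma \ref{L-comp}(i), the sequence $\{\Phi_j\}$ is nondecreasing. It is locally bounded by Lemma \ref{L-comp}(ii), because the supersolutions of Lemma \ref{L-bar}(ii) can be scaled and translated to arbitrarily small rectangles about any point. By the interior estimates, its limit $\Phi$ is a smooth solution.

Every solution which is smooth on $\overline\Omega$ lies below $\Phi_j$ for large $j$. Applying this to translates and reflections of the first two functions in \eqref{expl} gives the lower bound in \eqref{bounds}. In particular, $\Phi\to+\infty$ at $\partial\Omega$. Maximality and uniqueness now follow from Lemma \ref{L-comp}(ii), and symmetry follows from uniqueness.

Finally, given a point of $\Omega$, let $\delta=\min\{\delta_1,\delta_2^{1/m}\}$. The rectangle with this centre and with sides $2\delta$ and $2\delta^m$ lies in $\Omega$. Its maximal solution majorizes $\Phi$, and by \eqref{scale} takes the value $\Phi_{2,2}(1,1)-\ln\delta$ at the centre. This is the upper bound in \eqref{bounds}.
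\end{proof}

The next proof uses the method of moving planes (cf. \cite{GNN}).

\begin{proposition}\label{P-mean}
The mean value $\mathcal{A}(U,V)$ is strictly decreasing in $U$ and in $V$.
\end{proposition}

\begin{proof}
We treat $V$; the argument for $U$ is the same. We first claim that $\Phi=\Phi_{U,V}$ is nonincreasing in $v$ on $(0,V/2]$.

Let $\widetilde\Phi$ be obtained from $\Phi$ by the scaling \eqref{scale} about the centre of $\Omega$, with $\tau<1$. It is a solution near $\overline\Omega$, and $\widetilde\Phi\le\Phi$ by maximality. For $0<v_0<V/2$, let
\begin{equation*}
D=\left\{(u,v)\in\Omega:\ v<v_0,\ \widetilde\Phi(u,2v_0-v)>\Phi(u,v)\right\}.
\end{equation*}
Since $\widetilde\Phi$ is bounded on $\overline\Omega$, the closure of $D$ lies in $\Omega$. The two functions being compared agree on $\partial D$; on the line $v=v_0$ this follows from $\widetilde\Phi\le\Phi$. So $D$ is empty by Lemma \ref{L-comp}(i). Letting $\tau\to1$ gives $\Phi(u,2v_0-v)\le\Phi(u,v)$ for $v<v_0$, which proves the claim.

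Now let $V_1>V$. By symmetry, $\mathcal{A}(U,V_1)$ is the mean of $\Phi_{U,V_1}$ over $(0,U)\times(0,V_1/2)$. There $\Phi_{U,V_1}$ is nonincreasing and nonconstant in $v$, so its mean over $(0,U)\times(0,V/2)$ is strictly larger. The latter mean is at most $\mathcal{A}(U,V)$, since $\Phi_{U,V_1}\le\Phi_{U,V}$ by maximality.
\end{proof}

\begin{proposition}\label{P-mid}
Let $\beta$ and $A_1$ be as in Lemma \ref{L-bar}, and let $M\ge A_1$. Then on the segment $u=M$,
\begin{equation*}
\Phi_{2M,B_p}-\ln\cosh\sigma\asymp e^{-\beta M}\sech^2\sigma.
\end{equation*}
\end{proposition}

\begin{proof}
By Lemma \ref{L-bar}(i) and maximality, the left-hand side is at least $\frac12\ln(1+A^{-1}e^{-\beta M}\sech^2\sigma)$. In Lemma \ref{L-bar}(ii) take $f_0=e^{\beta(A_1-M)}$, so that $u_*\le M$, and translate the supersolution to the rectangle $|u-M|<u_*$. By Lemma \ref{L-comp}(ii), the left-hand side is at most $\frac12\ln(1+f_0\sech^2\sigma)$.
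\end{proof}

Lastly, we prove the estimate for the beta function used in Theorem \ref{T1}.

\begin{lemma}\label{L-beta}
For $p\ge2$, the number $j_p=\frac12(B_q/(2m))^m$ is less than $1$, and
\begin{equation}
\ln\frac1{j_p}+\frac{\varepsilon_p}{B_p}+\frac{B_p^2}{12}<\frac{1.9}{m}. \label{beta}
\end{equation}
\end{lemma}

\begin{proof}
Let $x=1/(2m)$, so that $B_q=B(1/2,x)$. By the duplication formula, $j_p=[\Gamma(1+x)^2/\Gamma(1+2x)]^m$. Since $0<\psi'\le\pi^2/6$ on $[1,\infty)$, we get
\begin{equation*}
0<\ln\frac{1}{j_p}\le\frac{\pi^2}{24m}.
\end{equation*}
Next, $B_qB_{q+1}=2\pi m$, and $\sin\theta\le\theta$ gives $B_q\ge2m(\pi/2)^{1/m}$. Hence
\begin{equation*}
\frac{\varepsilon_p}{B_p}=\frac{\pi m}{B_q^2}\le\frac{\pi}{4m}\left(\frac2\pi\right)^{2/m}.
\end{equation*}
Finally, $\sqrt m\,B_p=\int_{\mathbb{R}}\cosh^{-m}(t/\sqrt m)\,dt$ decreases with $m$, because $t^{-2}\ln\cosh t$ decreases on $(0,\infty)$. Thus $mB_p^2\le\pi^2$ for $m\ge1$, and $mB_p^2\le8$ for $m\ge2$.

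So $m$ times the left-hand side of \eqref{beta} is at most $\pi^2/24+1/2+\pi^2/12=1.73\cdots$ if $m\le2$, and at most $\pi^2/24+\pi/4+2/3=1.86\cdots$ if $m\ge2$.
\end{proof}

\medskip
\section{Concluding remarks}

We have shown that in $\mathbb{R}^n$ the consequence \eqref{mu} of Ramanujan's formula becomes
\begin{equation*}
M_n(r)=\ln\frac{\lambda_n}{r}-\frac{r^2}{4}+O\left(r^{\sqrt{8n/(n-1)}}\right),\qquad e^{-2/(n-1)}<\frac{\lambda_n}{B\left(\frac12,\frac{n-1}{2}\right)e^{n-1}}<1,
\end{equation*}
and that for $K>1$ the plane distortion function majorizes all the spatial ones. We close with four remarks.

\begin{remark}
Theorem \ref{T3} turns the modular equation $\mu(\varphi_K(r))=\mu(r)/K$ into the double inequality
\begin{equation*}
\frac1K<\frac{M_n(\varphi_K(r))}{M_n(r)}<\frac{1}{K^{1/(n-1)}},\qquad n\ge3,\ K>1.
\end{equation*}
Both constants are best possible, because $M_n/\mu\to1$ as $r\to0^+$ and $\mathcal{C}_n/\mathcal{C}_2\to k_n/k_2$ as $r\to1^-$. For $K=2$, where $\varphi_2(r)=2\sqrt r/(1+r)$, this is a sharp spatial form of Landen's identity. The infinitesimal version is
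\begin{equation*}
\frac{1}{n-1}\le-\frac2\pi\,rr'^2\mathcal{K}(r)\mathcal{K}(r')\frac{M_n'(r)}{M_n(r)}\le1,
\end{equation*}
valid wherever $M_n'$ exists. The elementary bounds for $\mathcal{K}$ given in \cite[Section 4]{WYZ} can be inserted here.
\end{remark}

\begin{remark}
Let $D_n(x)=\ln(\lambda_n/\sqrt x)-M_n(\sqrt x)$. The function $D_2$ has nonnegative Maclaurin coefficients (cf. \cite[Section 2]{KR}), like the remainder studied in \cite{WYZ}. This property is special to the plane. For $n\ge3$, Theorem \ref{T2} gives $D_n(x)-x/4\asymp x^{\beta_n}$ as $x\to0^+$, with $\sqrt2<\beta_n\le\sqrt3$. Hence $D_n$ has no Maclaurin expansion, and it is not absolutely monotonic on $(0,1)$.
\end{remark}

\begin{remark}
The order $1/n$ of the error in \eqref{cap} is exact. By \eqref{dp}, we have $-\ln\kappa_n(0^+)\ge\int_n^\infty d(p)\,dp$, and Laplace's method gives $d(p)\sim3/(8p^2)$. Therefore
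\begin{equation*}
\frac38+o(1)\le n\left[1-\kappa_n(0^+)\right]\le2+o(1)\quad\text{as }n\to\infty.
\end{equation*}
Similarly, if $\ell^*=2n$, then \eqref{dp} applies for $n\le p\le2n$ and $M_n(r)=O(n)$. So for this $r$ the quotient in \eqref{cap} exceeds $1$ by at least a fixed multiple of $1/n$.
\end{remark}

\begin{remark}
Our method does not give $\lambda_n$ in closed form for any single $n\ge3$, and that problem remains open. It would also be interesting to know whether $n[1-\kappa_n(0^+)]$ converges, and whether $r\mapsto\kappa_n(r)$ is increasing on $(0,1)$.
\end{remark}

\end{document}
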